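\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}_1^+(\mathcal{C})}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ag}{\alpha\gamma}

\title{A short coupling proof of the mean-field limit\\
of large stochastic heterogeneous neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cabana and Touboul on the convergence of the
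empirical measure of a neural network with several populations, delays and independent
Gaussian weights. In the limit, each weight matrix is replaced by a bounded operator on the
$L^2$ space of one neuron. The mean-field equation is then solved by Picard iteration, and one
Gram--Schmidt orthonormalization couples the network with independent copies of the solution.
This argument needs no change of measure, no time discretization and no stochastic calculus,
and the noise may vanish. The same tools also give the large deviation upper bound, with the
original rate function.
\end{abstract}

\hrule
\setcounter{tocdepth}{2}
\tableofcontents
\medskip
\hrule

\section{Introduction}

A cortical neuron sums the delayed activity of many other cells, through synapses whose
strengths vary widely. A standard idealization draws these strengths independently from
Gaussian laws. Sompolinsky, Crisanti and Sommers~\cite{SCS} predicted that each cell of such a
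network behaves, in the limit of large size, like a single neuron driven by a Gaussian input
whose covariance is determined self-consistently.

Cabana and Touboul~\cite{CT} established this limit for noisy networks with several
populations, delays and non-centered weights. They follow the method of Ben Arous and
Guionnet~\cite{BG,G}; see also~\cite{MS,CT2}. One averages the Girsanov density over the
weights, builds a rate function by discretizing time, proves a large deviation upper bound and
tightness, and studies the minimizers by a variational computation. Later works reach
non-Gaussian weights by comparison with the Gaussian case~\cite{DLZ,T}, or describe the limit
through a Volterra equation~\cite{FT}. Two other routes exist for related models. Arnese and
Hu~\cite{AH} obtain rates for the asymmetric Langevin spin glass by a coupling that relies on
filtering and Malliavin calculus. Celentano, Cheng and Montanari~\cite{CCM} discretize time,
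apply state evolution to the discrete scheme, and then remove the discretization.

Our aim is a direct proof of the main theorem of~\cite{CT}. We construct an operator $A$ on the
$L^2$ space of one limit neuron, and realize the weight matrix $J$ so that applying $J$ to $n$
independent samples of any $f\in L^2$ gives, up to a vanishing error, the corresponding samples
of $Af$. Independent copies of the limit then almost solve the network equation, and a
contraction estimate concludes.

Several ingredients are borrowed. The overall scheme is the synchronous coupling
of~\cite{Sz}. Treating a particle system and its limit as one equation on two probability spaces
is Tanaka's idea~\cite{Ta,CDFM}, and stability through the operator norm of $J$ is used
in~\cite{DLZ}. Lemma~\ref{lem:gauss} is a form of the Gaussian conditioning of Bolthausen and of
Bayati and Montanari~\cite{Bo,BM}; see also~\cite{Lu}. The closest precedent for our coupling is
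the Gram--Schmidt coupling of Reeves~\cite{Re}, for finitely many steps of a discrete iteration.
Limits of random matrices appear as operators in~\cite{BS,CCFF}, and as rules producing Gaussian
variables in~\cite{YH}. The step that we have not found in the literature is to orthonormalize a
\emph{predictable basis of the whole space $L^2$} in place of the iterates of a scheme. The
coupling then does not depend on the dynamics, and continuous time costs nothing.

Section~\ref{sec:setting} introduces the model and states the results. Section~\ref{sec:proof}
contains the whole proof of the main theorem. Section~\ref{sec:LD}, which that proof does not
use, recovers the large deviation bound of~\cite{CT}. The appendix checks that our formulas for
the limit and for the rate function agree with theirs.

\section{Mathematical setting}\label{sec:setting}

\subsection{The network model}

As in the theorems of~\cite{CT}, there are $M$ populations of $n$ neurons each, observed up to an
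arbitrary time $T>0$. The potential of neuron $i$ in population $\alpha$ satisfies
\begin{equation}\label{eq:network}
dX^{i,\alpha}_t=\Big(-\frac{X^{i,\alpha}_t}{\theta_\alpha}
+\sum_{\gamma=1}^M\sum_{j=1}^n J^{\ag}_{ij}\,S_{\ag}\big(X^{j,\gamma}_{t-\tau_{\ag}}\big)\Big)dt
+\lambda_\alpha\,dW^{i,\alpha}_t,
\qquad J^{\ag}_{ij}=\frac{\bar J_{\ag}}{n}+\sigma_{\ag}Z^{\ag}_{ij}.
\end{equation}
Here $\theta_\alpha>0$, $\lambda_\alpha\ge0$, $\sigma_{\ag}\ge0$ and $0\le\tau_{\ag}\le\tau$. The
functions $S_{\ag}$ are $L$-Lipschitz and bounded by $1$ in absolute value. The $Z^{\ag}_{ij}$
have law $\mathcal N(0,1/n)$, the $W^{i,\alpha}$ are Brownian motions, and the initial segment of
$X^{i,\alpha}$ on $[-\tau,0]$ has an arbitrary law $\mu_\alpha$ on continuous paths. All these
random objects are independent.

Let $\C=C([-\tau,T];\R^M)$, with the supremum norm, and $X^i=(X^{i,\alpha})_\alpha\in\C$. We write
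$Q^n$ for the law of $(X^1,\dots,X^n)$ averaged over the weights, and
$\hat\mu_n=\frac1n\sum_i\delta_{X^i}$. The space $\M$ of probability measures on $\C$ carries the
bounded-Lipschitz distance $d$, which metrizes weak convergence, and $\nu(f)$ means $\int f\,d\nu$.

Let $\xi^i$ solve~\eqref{eq:network} with $J=0$ and with the same initial segments and noise. The
$\xi^i$ are independent of $Z$ and i.i.d., and we call their law $P$. For $x\in\C$ and
$h\in\cL=L^2([0,T];\R^M)$, put
\[
\phi^{\ag}_t(x)=S_{\ag}(x^\gamma_{t-\tau_{\ag}}),\qquad
(\V h)^\alpha_t=\int_0^{t\vee0}e^{-(t-s)/\theta_\alpha}h^\alpha_s\,ds .
\]
By variation of constants, \eqref{eq:network} is equivalent to
\begin{equation}\label{eq:mild}
X^i=\xi^i+\V h^i,\qquad h^{i,\alpha}_t=\sum_{\gamma,j}J^{\ag}_{ij}\,\phi^{\ag}_t(X^j).
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:V}
\sup_{s\le t}|(\V h)_s|^2\le T\int_0^t|h_s|^2\,ds,\qquad 0\le t\le T.
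\end{equation}

We equip $\R^n$ with $\langle u,v\rangle_n=\frac1n\sum_iu_iv_i$ and the associated norm
$\|\cdot\|_n$, and write $\one=(1,\dots,1)$. Let $\cO_R$ be the event that all the $Z^{\ag}$ have
operator norm at most $R$. The Euclidean unit sphere has a $\frac14$-net of at most $9^n$ points.
The norm of $Z^{\ag}$ is at most twice the maximum of $u\cdot Z^{\ag}v$ over $u,v$ in this net,
and each of these variables is $\mathcal N(0,1/n)$. Hence
\begin{equation}\label{eq:norm}
\P(\cO_R^c)\le M^2\big(81\,e^{-R^2/8}\big)^n,\qquad\text{and in particular }\P(\cO_6)\to1 .
\end{equation}

\subsection{The mean-field equations and the idea of the proof}

Suppose for a moment that the trajectories in~\eqref{eq:mild} were independent of the weights and
had empirical measure $\nu$. The input $h^i$ would then be a Gaussian element $G^\nu$ of $\cL$
with independent components, with mean and covariance
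\begin{equation}\label{eq:mK}
m^\alpha_\nu(t)=\sum_\gamma\bar J_{\ag}\,\nu(\phi^{\ag}_t),\qquad
K^\alpha_\nu(t,s)=\sum_\gamma\sigma_{\ag}^2\,\nu(\phi^{\ag}_t\phi^{\ag}_s).
\end{equation}
For every $\nu\in\M$ we therefore define
\[
Q_\nu=\text{law of }\xi+\V G^\nu,\qquad\text{where $\xi\sim P$ is independent of $G^\nu$.}
\]
The mean-field equation is $Q=Q_Q$.

The supposition is of course false, since the trajectories depend on $Z$. However, a Gaussian
matrix can be revealed along the vectors of an orthonormal basis, each chosen in view of the
earlier images, and the images are still independent Gaussian vectors. We shall do this along a
basis rich enough to approximate every function of a limit neuron.

\subsection{Summary of the results}

The main result is the convergence theorem \cite[Theorem~1]{CT}, together with the identification
and uniqueness of its limit.

\begin{theorem}\label{thm:main}
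The equation $Q=Q_Q$ has exactly one solution in $\M$. For each $n$, the network can be defined on
a common probability space with independent paths $\bar X^1,\dots,\bar X^n$ of law $Q$, in such a
way that
\begin{equation}\label{eq:conv}
\frac1n\sum_{i=1}^n\|X^i-\bar X^i\|_\infty^2\longrightarrow0\quad\text{in probability.}
\end{equation}
In particular, the law of $\hat\mu_n$ under $Q^n$ converges to $\delta_Q$.
\end{theorem}

A convergent sequence of laws on a Polish space is tight, so the tightness statement
\cite[Theorem~3]{CT} follows. Since $Q^n$ is exchangeable, so does propagation of chaos: the law
of $(X^1,\dots,X^k)$ tends to $Q^{\otimes k}$ for every $k$ \cite[Proposition~I.2.2]{Sz}. The
representation $\xi+\V G^Q$ shows that $Q$ is a product over the populations, and that it is
Gaussian when the $\mu_\alpha$ are.

Let $I(\cdot\,|\,\cdot)$ denote relative entropy. The next result contains
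\cite[Theorems~2 and~4]{CT}, where the bound is stated for compact sets.

\begin{theorem}\label{thm:LD}
The function $H(\nu)=I(\nu\,|\,Q_\nu)$ is a good rate function which vanishes only at $Q$. For
every closed $F\subset\M$,
\[
\limsup_{n\to\infty}\frac1n\log Q^n(\hat\mu_n\in F)\le-\inf_FH .
\]
\end{theorem}

When all $\lambda_\alpha>0$, as is assumed in~\cite{CT}, the function $H$ and the equation $Q=Q_Q$
are exactly those of that paper (Appendix~\ref{app}).

\section{Coupling and mean-field limit}\label{sec:proof}

\subsection{A contraction on an arbitrary probability space}

Let $(\Xi,\pi)$ be a probability space carrying a path $\xi:\Xi\to\C$, and let $A^{\ag}$ be linear
operators on $L^2(\pi)$ of norm at most $R$. For a random path $Y:\Xi\to\C$, set
$\|Y\|_\pi^2=\int\|Y\|_\infty^2\,d\pi$ and
\begin{equation}\label{eq:Phi}
\Phi(Y)=\xi+\V h,\qquad h^\alpha_t=\sum_\gamma A^{\ag}\big[\phi^{\ag}_t(Y)\big].
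\end{equation}
The map $t\mapsto h^\alpha_t\in L^2(\pi)$ is bounded and continuous, so $h$ defines an element of
$L^2(\pi;\cL)$.

\begin{lemma}\label{lem:contraction}
The map $\Phi$ has a unique fixed point $Y^*$. For every $Y$ we have $\|\Phi^k(Y)-Y^*\|_\pi\to0$
and
\[
\|Y-Y^*\|_\pi\le C\,\|Y-\Phi(Y)\|_\pi ,
\]
where $C$ depends only on $R,M,L,T$.
\end{lemma}

\begin{proof}
Since $\phi$ is bounded, $\Phi$ takes its values in the complete space $\xi+L^2(\pi;\C)$. Put
$D_t(Y)=\int\sup_{s\le t}|Y_s|^2\,d\pi$ and $c=TM^3R^2L^2$. By~\eqref{eq:V},
\[
D_t\big(\Phi(Y)-\Phi(Y')\big)\le c\int_0^tD_s(Y-Y')\,ds .
\]
Thus $\Phi$ is a $\frac12$-contraction of that space for the norm
$\sup_{0\le t\le T}e^{-2ct}D_t(\cdot)^{1/2}$, which lies between $e^{-2cT}\|\cdot\|_\pi$ and
$\|\cdot\|_\pi$. Banach's theorem gives the claims with $C=2e^{2cT}$. (If $Y$ is outside that
space, the right-hand side of the inequality is infinite.)
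\end{proof}

Take for $\pi$ the uniform measure $\pi_n$ on $\{1,\dots,n\}$, with $\xi(i)=\xi^i$ and
$A^{\ag}=J^{\ag}$, and call the resulting map $\Phi_n$. By~\eqref{eq:mild}, its fixed point is the
network $X=(X^i)_i$. On $\cO_R$ we have $\|J^{\ag}\|\le|\bar J_{\ag}|+\sigma_{\ag}R$, so the
constant of the lemma does not depend on $n$.

\subsection{Existence and uniqueness of the limit}

Let $(\Omega,\pi_\infty)$ be the product space of $\omega=(\xi,g_1,g_2,\dots)$, where $\xi\sim P$
and each $g_k=(g_k^{\ag})_{\alpha,\gamma}$ is a standard Gaussian vector of $\R^{M\times M}$. Let
$\cH=L^2(\pi_\infty)$. For $l\ge0$, let $\cH_l$ be the subspace of functions of
$(\xi,g_1,\dots,g_l)$.

The space $\cH$ has an orthonormal basis $(e_k)_{k\ge1}$ which is \emph{predictable}, meaning that
\begin{equation}\label{eq:predictable}
e_k\in\cH_{k-1}\quad\text{for all }k\ge1 .
\end{equation}
Indeed, $\cH$ is the orthogonal sum of the nonzero separable spaces $\cH_0$ and
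$\cH_l\ominus\cH_{l-1}$, $l\ge1$. Choose an orthonormal basis $(f_{l,j})_{j\ge1}$, finite or
infinite, of the $l$-th summand, and list all the $f_{l,j}$ by increasing $l+j$. Then $f_{l,j}$
comes after $f_{0,1},\dots,f_{l-1,1}$, so its rank is at least $l+1$.

Define isometries $U^{\ag}:\cH\to\cH$ and bounded operators $A^{\ag}:\cH\to\cH$ by
\begin{equation}\label{eq:A}
U^{\ag}e_k=g_k^{\ag},\qquad A^{\ag}f=\bar J_{\ag}\,\pi_\infty(f)+\sigma_{\ag}U^{\ag}f .
\end{equation}
From now on, $\Phi$ is the map~\eqref{eq:Phi} on $(\Omega,\pi_\infty)$ with these operators, and
$\bar X$ is its fixed point.

\begin{proposition}\label{prop:limit}
If $Y:\Omega\to\C$ has law $\nu$, then $\Phi(Y)$ has law $Q_\nu$. The law $Q$ of $\bar X$ is the
only solution of $Q=Q_Q$.
\end{proposition}

\begin{proof}
For any $f\in\cH$, the variable $U^{\ag}f=\sum_k\langle f,e_k\rangle g_k^{\ag}$ is a combination of
the $g_k^{\ag}$ with deterministic coefficients. These variables therefore form a centered Gaussian
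family independent of $\xi$. They are independent for distinct pairs $(\alpha,\gamma)$, and
$U^{\ag}f$ and $U^{\ag}f'$ have covariance $\langle f,f'\rangle$. So the field $h$
in~\eqref{eq:Phi} is Gaussian and independent of $\xi$, and it has independent components with mean
and covariance~\eqref{eq:mK}. This proves the first claim, and shows that $Q=Q_Q$.

Suppose that $Q'=Q_{Q'}$. Since $\C$ is Polish and $\Omega$ carries a uniform random variable, some
$Y:\Omega\to\C$ has law $Q'$. Every $\Phi^k(Y)$ then has law $Q'$, and $\Phi^k(Y)\to\bar X$ by
Lemma~\ref{lem:contraction}. Hence $Q'=Q$.
\end{proof}

\subsection{Construction of the coupling}

Let $\omega^i=(\xi^i,g^i_1,g^i_2,\dots)$, $1\le i\le n$, be independent with law $\pi_\infty$, and
let $\F_k=\sigma(\xi^i,g^i_l:\ i\le n,\ l\le k)$. For $f\in\cH$, define its \emph{sample}
\[
\s f=\big(f(\omega^1),\dots,f(\omega^n)\big)\in\R^n,\qquad\text{so that }\
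\E\|\s f\|_n^2=\|f\|_\cH^2 .
\]

\begin{lemma}\label{lem:gauss}
Let $u_1,\dots,u_n$ be a random orthonormal basis of $(\R^n,\langle\cdot,\cdot\rangle_n)$ such that
each $u_k$ is $\F_{k-1}$-measurable. Define matrices $Z^{\ag}$ by
\begin{equation}\label{eq:Z}
Z^{\ag}u_k=\s g_k^{\ag},\qquad1\le k\le n .
\end{equation}
Then the $Z^{\ag}_{ij}$ are i.i.d.\ $\mathcal N(0,1/n)$ and independent of $(\xi^1,\dots,\xi^n)$.
\end{lemma}

\begin{proof}
We have $Z^{\ag}=\frac1n\sum_k(\s g_k^{\ag})u_k^\top$. For deterministic matrices $\Theta^{\ag}$, it
follows that
\[
\sum_{\alpha,\gamma,i,j}\Theta^{\ag}_{ij}Z^{\ag}_{ij}=\sum_{k=1}^n\zeta_k,\qquad
\zeta_k=\frac1n\sum_{\alpha,\gamma}(\Theta^{\ag}u_k)\cdot\s g_k^{\ag}.
\]
The variable $\zeta_k$ is $\F_k$-measurable. Given $\F_{k-1}$, it is centered Gaussian with
variance $v_k=n^{-2}\sum_{\alpha,\gamma}|\Theta^{\ag}u_k|^2$. Since $(u_k/\sqrt n)_k$ is a Euclidean
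orthonormal basis, the sum $\sum_kv_k$ equals the constant
$v=\frac1n\sum_{\alpha,\gamma,i,j}(\Theta^{\ag}_{ij})^2$. Conditioning successively on
$\F_{n-1},\dots,\F_0$ gives $\E[\prod_ke^{\mathrm i\zeta_k+v_k/2}\mid\F_0]=1$. Thus
$\E[e^{\mathrm i\sum_k\zeta_k}\mid\F_0]=e^{-v/2}$, which is the required characteristic function.
\end{proof}

Let $u_1,\dots,u_n$ be the Gram--Schmidt orthonormalization of $\s e_1,\dots,\s e_n$. Here and
below, a vector lying in the span of those already constructed is replaced by the first canonical
basis vector outside that span. By~\eqref{eq:predictable}, $u_k$ is $\F_{k-1}$-measurable. We define
$Z$ by~\eqref{eq:Z}, $J$ by~\eqref{eq:network} and $X$ by~\eqref{eq:mild}. By
Lemma~\ref{lem:gauss}, $X$ has law $Q^n$.

\begin{proposition}\label{prop:key}
For $f\in\cH$, let
\[
\varepsilon_n^{\ag}(f)=\E\Big[\one_{\cO_6}\big\|J^{\ag}\,\s f-\s(A^{\ag}f)\big\|_n^2\Big]^{1/2}.
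\]
Then $\varepsilon_n^{\ag}(f)\le(2|\bar J_{\ag}|+7\sigma_{\ag})\|f\|_\cH$, and
$\varepsilon_n^{\ag}(f)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
The bound follows from the triangle inequality. The $\varepsilon_n^{\ag}$ are thus uniformly
bounded seminorms, and it suffices to prove convergence for $f=e_k$. For $n\ge k$,
\eqref{eq:A} and~\eqref{eq:Z} give
\[
J^{\ag}\,\s e_k-\s(A^{\ag}e_k)
=\bar J_{\ag}\big(\langle\s e_k,\one\rangle_n-\pi_\infty(e_k)\big)\one
+\sigma_{\ag}Z^{\ag}(\s e_k-u_k).
\]
The first term has mean square norm at most $\bar J_{\ag}^2/n$. It remains to show that
\[
\E\|\s e_k-u_k\|_n^2=2-2\,\E\langle\s e_k,u_k\rangle_n
\]
tends to $0$. Let $\Delta_k$ be the Gram determinant of $\s e_1,\dots,\s e_k$, with $\Delta_0=1$. By
the law of large numbers, $\Delta_k\to1$ in probability for each $k$. The product
$\langle\s e_k,u_k\rangle_n$ is nonnegative, and equals $(\Delta_k/\Delta_{k-1})^{1/2}$ when
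$\Delta_k>0$. It therefore tends to $1$ in probability, and Fatou's lemma concludes.
\end{proof}

\subsection{Convergence of the network}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness of $Q$ were shown in Proposition~\ref{prop:limit}. The paths
$\bar X^i=\bar X(\omega^i)$ are independent with law $Q$. Write $Y=(\bar X^i)_{i\le n}$ and
$f^{\ag}_t=\phi^{\ag}_t(\bar X)\in\cH$. Since $\bar X=\Phi(\bar X)$,
\[
\Phi_n(Y)^i-Y^i=\V r^i,\qquad
r^{i,\alpha}_t=\sum_\gamma\big(J^{\ag}\,\s f^{\ag}_t-\s(A^{\ag}f^{\ag}_t)\big)_i .
\]
Lemma~\ref{lem:contraction}, applied to $\Phi_n$, and~\eqref{eq:V} give
\[
\E\Big[\one_{\cO_6}\,\frac1n\sum_i\|X^i-\bar X^i\|_\infty^2\Big]
\le C^2\,\E\Big[\one_{\cO_6}\|\Phi_n(Y)-Y\|_{\pi_n}^2\Big]
\le C^2TM\sum_{\alpha,\gamma}\int_0^T\varepsilon_n^{\ag}(f_t^{\ag})^2\,dt .
\]
As $\|f_t^{\ag}\|_\cH\le1$, the right-hand side tends to $0$ by Proposition~\ref{prop:key} and
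dominated convergence. Together with~\eqref{eq:norm}, this proves~\eqref{eq:conv}. Finally,
\[
d(\hat\mu_n,Q)\le\|X-Y\|_{\pi_n}+d\Big(\frac1n\sum_i\delta_{\bar X^i},\,Q\Big),
\]
and the last term tends to $0$ in probability by the law of large numbers for empirical measures.
\end{proof}

\section{Large deviations}\label{sec:LD}

We now prove Theorem~\ref{thm:LD}, by applying Lemma~\ref{lem:gauss} to a different basis. As
in~\cite{BG,CT,DLZ}, we first freeze the interactions on a grid.

\subsection{The frozen system}

For $\eta=T/q$ with $q$ a positive integer, put $t_\eta=\eta\lfloor t/\eta\rfloor$. Replacing
$\phi_t$ by $\phi_{t_\eta}$ in~\eqref{eq:mK} and~\eqref{eq:Phi} defines $Q^\eta_\nu$, $\Phi^\eta$ and
$\Phi_n^\eta$. The value $\eta=0$ will mean no freezing. Lemma~\ref{lem:contraction} and the first
claim of Proposition~\ref{prop:limit} hold for these objects, with the same proofs and constants.

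\begin{lemma}\label{lem:cont}
If $\nu_k\to\nu$ and $\eta_k\to0$, then $Q^{\eta_k}_{\nu_k}\to Q_\nu$.
\end{lemma}

\begin{proof}
Skorokhod's representation theorem gives paths $Y_k\sim\nu_k$ and $Y\sim\nu$ on $\Omega$ with
$Y_k\to Y$ almost surely. By bounded convergence,
$\phi^{\ag}_{t_{\eta_k}}(Y_k)\to\phi^{\ag}_t(Y)$ in $L^2(dt\otimes\pi_\infty)$. Hence
$\|\Phi^{\eta_k}(Y_k)-\Phi(Y)\|_{\pi_\infty}\to0$, and Proposition~\ref{prop:limit} concludes.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\nu\in\M$, let $f:\C\to\R$ be bounded and Lipschitz, and let $\varepsilon,R>0$. There is
$\delta>0$ such that the event $\mathcal B_n=\{d(\hat\mu_n,\nu)<\delta\}\cap\cO_R$ satisfies
\[
\limsup_{n\to\infty}\frac1n\log\P(\mathcal B_n)\le-\nu(f)+\log Q_\nu(e^f)+3\varepsilon .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: freezing.} By Lemma~\ref{lem:cont}, there is $\rho>0$ such that $d(\mu,\nu)<2\rho$ and
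$\eta<\rho$ imply
\begin{equation}\label{eq:rho}
\mu(f)\ge\nu(f)-\varepsilon,\qquad\log Q^\eta_\mu(e^f)\le\log Q_\nu(e^f)+\varepsilon .
\end{equation}
Let $\tilde X$ be the fixed point of $\Phi^\eta_n$, and $\tilde\mu_n$ its empirical measure. On
$\cO_R$, Lemma~\ref{lem:contraction} and~\eqref{eq:V} give
\[
d(\hat\mu_n,\tilde\mu_n)^2\le C^2\|\Phi_n(X)-\Phi_n^\eta(X)\|^2_{\pi_n}\le C'\hat\mu_n(w_\eta),
\qquad w_\eta=\sum_{\alpha,\gamma}\int_0^T|\phi^{\ag}_t-\phi^{\ag}_{t_\eta}|^2\,dt,
\]
with $C'$ independent of $n$ and $\eta$. The functions $w_\eta$ are continuous and uniformly bounded
on $\C$, and they tend to $0$ pointwise as $\eta\to0$. Fix $\eta=T/q<\rho$ with
$C'\nu(w_\eta)<\rho^2$. Then fix $\delta<\rho$ such that $C'\mu(w_\eta)<\rho^2$ whenever
$d(\mu,\nu)<\delta$. On $\mathcal B_n$, the inequalities~\eqref{eq:rho} now hold for
$\mu=\tilde\mu_n$.

\emph{Step 2: a finite-dimensional representation.} Let $r=qM^2$ and $n\ge r$. Consider parameters
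$a=(b_k^{\ag},c_{kl}^{\ag})$ with entries in $[-1,1]$, where $0\le k<q$ and $1\le l\le r$. Define
$\Psi_a=\xi+\V h:\Omega\to\C$ by
\begin{equation}\label{eq:Psi}
h^\alpha_t=\sum_\gamma\Big(\bar J_{\ag}b_k^{\ag}+\sigma_{\ag}\sum_{l\le r}c^{\ag}_{kl}g_l^{\ag}\Big),
\qquad k\eta\le t<(k+1)\eta,
\end{equation}
and let $Q[a]$ be the law of $\Psi_a$.

We construct $\tilde X$ and a basis $(u_l)$ from $\omega^1,\dots,\omega^n$ by induction on $k$,
starting from $\tilde X^i=\xi^i$ on $[-\tau,0]$. Suppose that $\tilde X$ up to time $k\eta$ and
$u_1,\dots,u_{kM^2}$ have been constructed and are $\F_{kM^2}$-measurable. Append $M^2$ vectors by
Gram--Schmidt, so that the span contains all the vectors
$y_k^{\ag}=(\phi^{\ag}_{k\eta}(\tilde X^i))_i$. Set
\[
b_k^{\ag}=\langle y_k^{\ag},\one\rangle_n,\qquad
c_{kl}^{\ag}=\langle y_k^{\ag},u_l\rangle_n\ \text{ for }l\le(k+1)M^2,\qquad
c_{kl}^{\ag}=0\ \text{ otherwise.}
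\]
Extend each $\tilde X^i$ to time $(k+1)\eta$ using the input~\eqref{eq:Psi} evaluated at $\omega^i$.
After $q$ steps, complete the basis by Gram--Schmidt on the canonical vectors.

Each $u_l$ is $\F_{l-1}$-measurable, so~\eqref{eq:Z} defines weights with the correct joint law
with the $\xi^i$. We compute $\P(\mathcal B_n)$ with these weights. Since
$Z^{\ag}y_k^{\ag}=\sum_lc_{kl}^{\ag}\,\s g_l^{\ag}$, the process just constructed is the fixed point
of $\Phi_n^\eta$. Thus $\tilde X^i=\Psi_{a_n}(\omega^i)$ for a random parameter $a_n$ common to all
$i$. Moreover,
\[
b_k^{\ag}=\tilde\mu_n(\phi^{\ag}_{k\eta}),\qquad
\sum_lc^{\ag}_{kl}c^{\ag}_{k'l}=\langle y_k^{\ag},y_{k'}^{\ag}\rangle_n
=\tilde\mu_n(\phi^{\ag}_{k\eta}\phi^{\ag}_{k'\eta}),
\]
which says that $Q[a_n]=Q^\eta_{\tilde\mu_n}$.

\emph{Step 3: a union bound.} Let $\mathcal A$ be the set of parameters $a$ such that
$\log Q[a](e^f)\le\log Q_\nu(e^f)+\varepsilon$. This is a bounded subset of a Euclidean space, it
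does not depend on $n$, and it contains $a_n$ on $\mathcal B_n$. On $\cO_R$ we have
$\|\s g_l^{\ag}\|_n=\|Z^{\ag}u_l\|_n\le R$ for $l\le r$. On that event, the map
$a\mapsto\frac1n\sum_if(\Psi_a(\omega^i))$ is therefore Lipschitz, with a deterministic constant
independent of $n$. So there is a finite net $\mathcal A_0\subset\mathcal A$, independent of $n$,
such that on $\mathcal B_n$ some $a\in\mathcal A_0$ satisfies
\[
\frac1n\sum_if(\Psi_a(\omega^i))\ge\tilde\mu_n(f)-\varepsilon\ge\nu(f)-2\varepsilon .
\]
For fixed $a$, the $\Psi_a(\omega^i)$ are i.i.d.\ with law $Q[a]$. The exponential Markov inequality
gives
\[
\P(\mathcal B_n)\le|\mathcal A_0|\exp\big\{-n\big(\nu(f)-\log Q_\nu(e^f)-3\varepsilon\big)\big\}.
\qedhere
\]
\end{proof}

\subsection{The rate function and the upper bound}

We use the Donsker--Varadhan formula \cite[Lemma~1.4.3]{DE}: on a Polish space,
\begin{equation}\label{eq:DV}
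I(\nu\,|\,\mu)=\sup_f\big\{\nu(f)-\log\mu(e^f)\big\},
\end{equation}
where $f$ ranges over the bounded measurable functions or, equivalently, over the bounded continuous
ones. A bounded continuous function is a bounded pointwise limit of Lipschitz functions, so bounded
Lipschitz functions also suffice.

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
We have $H(\nu)=0$ exactly when $\nu=Q_\nu$, that is, when $\nu=Q$. By~\eqref{eq:DV} and
Lemma~\ref{lem:cont}, $H$ is a supremum of continuous functions, hence lower semicontinuous.

By the Arzel\`a--Ascoli theorem, $\V$ maps balls of $\cL$ to relatively compact subsets of $\C$.
Markov's inequality then yields the following fact.
\begin{quote}
$(*)$ If the law of $\xi'$ ranges over a tight family and $\E\|h'\|_\cL^2$ stays bounded, then the
laws of $\xi'+\V h'$ form a tight family, whatever the dependence between $\xi'$ and $h'$.
\end{quote}
In particular $\{Q_\nu:\nu\in\M\}$ is tight. For a Borel set $B$, formula~\eqref{eq:DV} applied to a
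multiple of $\one_B$ gives
\[
\nu(B)\le\frac{H(\nu)+\log2}{\log(1+1/Q_\nu(B))}.
\]
The level sets of $H$ are therefore tight and closed, so $H$ is a good rate function.

Combine Proposition~\ref{prop:local} with~\eqref{eq:norm}, let $R\to\infty$ and $\varepsilon\to0$,
and optimize over $f$. This gives, for every $\nu$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log Q^n\big(d(\hat\mu_n,\nu)<\delta\big)\le-H(\nu).
\]
The bound for compact sets follows by taking a finite cover.

For closed sets it remains to check exponential tightness. The empirical measures of an i.i.d.\
sequence in a Polish space are exponentially tight \cite[Lemma~6.2.6]{DZ}, and this applies to the
$\xi^i$. On $\cO_R$, the inputs in~\eqref{eq:mild} satisfy $\frac1n\sum_i\|h^i\|_\cL^2\le C(R)$.
Applying $(*)$ on $(\{1,\dots,n\},\pi_n)$ and using~\eqref{eq:norm} shows that $\hat\mu_n$ is
exponentially tight.
\end{proof}

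\section{Discussion}

The proof of Theorem~\ref{thm:main} separates the disorder from the dynamics.
Proposition~\ref{prop:key} concerns Gaussian matrices alone, and Lemma~\ref{lem:contraction} is
deterministic. Delays, non-zero means and multiple populations, which all require extra work in
the large deviation approach, only affect the notation. The law $P$ of the uncoupled neuron is
arbitrary in Sections~\ref{sec:proof} and~\ref{sec:LD}. Both theorems therefore hold without noise,
which is the setting of~\cite{SCS}, whereas the proofs in~\cite{CT} need $\lambda_\alpha>0$.

The method has limits. Lemma~\ref{lem:gauss} uses the Gaussian law of the weights, so other laws
require a comparison such as those of~\cite{DLZ,AH,T}. The density argument in
Proposition~\ref{prop:key} gives no rate in~\eqref{eq:conv}, while~\cite{AH} obtains rates for the
spin glass model. Like the theorems of~\cite{CT}, Theorem~\ref{thm:LD} contains no large deviation
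lower bound. We have not revisited the study of phase transitions in~\cite{CT}, which takes the
limit equation as its starting point.

\appendix
\section{Agreement with the original formulas}\label{app}

Assume that all $\lambda_\alpha>0$, and let $\Sigma=\mathrm{diag}(\lambda_\alpha)$. Under $P$, the
process
\[
W^\alpha_t(x)=\frac1{\lambda_\alpha}\Big(x^\alpha_t-x^\alpha_0
+\frac1{\theta_\alpha}\int_0^tx^\alpha_s\,ds\Big)
\]
is a Brownian motion independent of the initial segment. Adding $\V h$ to $x$ leaves that segment
unchanged and adds $\int_0^\cdot\Sigma^{-1}h_s\,ds$ to $W$. The Cameron--Martin formula, applied for
fixed $G^\nu$ and then averaged, gives
\[
\frac{dQ_\nu}{dP}=e^{\Lambda_\nu},\qquad
\Lambda_\nu=\log\E_G\exp\Big\{\int_0^T\Sigma^{-1}G^\nu_t\cdot dW_t
-\frac12\|\Sigma^{-1}G^\nu\|_\cL^2\Big\},
\]
where $\E_G$ integrates over $G^\nu$ only. So $Q=Q_Q$ is the equation $dQ/dP=e^{\Lambda_Q}$ that
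characterizes the limit in \cite[Section~3.2]{CT}.

The rate function of~\cite{CT} equals $I(\nu\,|\,P)-\nu(\Lambda_\nu)$ when $I(\nu\,|\,P)<\infty$,
and $+\infty$ otherwise. We check that this is $I(\nu\,|\,Q_\nu)$. For $p\notin(0,1)$, Jensen's
inequality gives
\[
P(e^{p\Lambda_\nu})\le\E_G\exp\Big\{\frac{p(p-1)}2\|\Sigma^{-1}G^\nu\|_\cL^2\Big\}.
\]
The squared norm of a Gaussian element of $\cL$ has a finite exponential moment of some positive
order (Fernique's theorem). The right-hand side is thus finite at $p=-\kappa$ and $p=1+\kappa$ for
some $\kappa\in(0,1)$. Hence $e^{\kappa|\Lambda_\nu|}$ is integrable under both $P$ and $Q_\nu$. If
either $I(\nu\,|\,P)$ or $I(\nu\,|\,Q_\nu)$ is finite, then \eqref{eq:DV} and monotone convergence
show that $\Lambda_\nu\in L^1(\nu)$. Integrating
\[
\log\frac{d\nu}{dP}=\log\frac{d\nu}{dQ_\nu}+\Lambda_\nu
\]
against $\nu$ then shows that both entropies are finite and that
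$I(\nu\,|\,Q_\nu)=I(\nu\,|\,P)-\nu(\Lambda_\nu)$. In the remaining case both are infinite.

\end{document}
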